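\documentclass[11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{On the continuum limit of resistance curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C80; Secondary 05C05, 53C20, 58J35, 60D05}
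\keywords{resistance curvature, random geometric graph, uniform spanning tree, Gaussian curvature, canonical measure, Robin function}

\begin{document}
\begin{abstract}
The resistance curvature of a vertex is one minus half of its expected degree in a random spanning tree.
It was proposed as a discrete scalar curvature.
In this paper, we determine what it measures on a random geometric graph with about $n$ vertices sampled from a closed Riemannian manifold.
First, we prove that on an orientable surface of genus $\mathsf g$, if the expected degree is at least $(\log n)^{10}$ and is $o(\sqrt n)$, then the resistance curvature converges weakly to $\frac1{4\pi}K\,dx+\mathsf g\,\mu_{\rm can}$, where $K$ is the Gaussian curvature and $\mu_{\rm can}$ is Arakelov's canonical measure.
In particular, it recovers the Gaussian curvature of every Riemannian sphere.
Next, we show that the threshold $\sqrt n$ is sharp, and that above it the rescaled limit is a multiple of $\Delta K$.
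Finally, we show that in dimension at least three the variance never tends to zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The curvature of a Riemannian manifold governs much of its global shape, and many counterparts of it have been proposed for graphs, among them the curvatures of Forman~\cite{Forman}, Ollivier~\cite{Ollivier}, and Lin, Lu, and Yau~\cite{LLY}.
A basic test of such a notion is whether it reproduces a curvature of a manifold when it is computed on a fine random sample of that manifold.
For suitable versions of Ollivier's curvature, this was established by van der Hoorn, Lippner, Trugenberger, and Krioukov~\cite{HLTK} and by Garc\'ia Trillos and Weber~\cite{GTW}.

This paper concerns the curvature of Devriendt and Lambiotte~\cite{DL}.
Let $G$ be a finite connected graph with positive edge weights.
The \emph{relative resistance} $r_e$ of an edge $e$ is its weight times the effective resistance between its ends.
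It is also the probability that $e$ lies in a weighted random spanning tree.
The \emph{resistance curvature} of a vertex $v$ is
\[
 p_v=1-\frac12\sum_{e\ni v}r_e .
\]
Since a spanning tree has one edge fewer than it has vertices, $\sum_v p_v=1$.
On a disconnected graph, we compute $p$ in each component.

Devriendt~\cite{Dev} called a graph \emph{resistance nonnegative} (RN), respectively \emph{resistance positive} (RP), if some choice of weights makes $p$ nonnegative, respectively positive.
He compared the study of these classes with the classical problem of which manifolds carry positive scalar curvature.
Their structure theory has advanced quickly.
Agrahari, Bibby, Boros, Garcia, Heidercheidt, and Wang~\cite{ABBGHW} showed that $1$-tough graphs need not be RN, that RP graphs need not be traceable, and that all products of paths are RN.
Wang~\cite{Wang} proved that $10$-tough graphs are RP, Garcia~\cite{Garcia} classified the RN graphs that are not RP, and Guo, Sun, and Yang~\cite{GSY} treated the recognition problem.

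Much less is known about the analogy on which this theory rests.
Devriendt and Lambiotte~\cite[Section~4.3]{DL} gave numerical and heuristic evidence that resistance curvature retrieves the zero curvature of the Euclidean plane.
Their heuristic uses the approximation $r_{uv}\approx 1/d_u+1/d_v$ of von Luxburg, Radl, and Hein~\cite{LRH}, where $d_v$ is the degree of $v$; see~\cite{RM} for a refined model on the flat torus.
This approximation replaces $p_v$ by
\[
 q_v=\frac12\Bigl(1-\sum_{u\sim v}\frac1{d_u}\Bigr),
\]
which we take to be $0$ at isolated vertices.
To our knowledge, no convergence theorem for $p$ has been proved, and no limit has been proposed for curved spaces.

\begin{question}\label{q:main}
Does the resistance curvature of a random geometric graph on a manifold converge to the scalar curvature of the manifold?
\end{question}

We answer Question~\ref{q:main} in the standard unweighted model.
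Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension $k\ge2$, scaled to have volume $1$.
Let $X$ be a Poisson point process on $M$ of intensity $n\,dx$, and join two points of $X$ by an edge of weight $1$ if their distance is at most $\eps=\eps(n)$.
Up to a factor $1+o(1)$, the expected degree is $D=b_kn\eps^k$, where $b_k$ is the volume of the unit ball of $\bbR^k$.
We assume throughout that, as $n\to\infty$,
\begin{equation}\label{eq:H}
 \eps\to0\qquad\text{and}\qquad D\ge(\log n)^{2k+6}.
\end{equation}
We regard $p$ as a signed measure on $M$ and test it against smooth functions $f$, writing $\ip pf=\sum_{v\in X}p_vf(v)$.

Suppose that $M$ is an orientable surface with genus $\mathsf g$ and Gaussian curvature $K$.
Let $\alpha_1,\dots,\alpha_{2\mathsf g}$ be an $L^2$-orthonormal basis of the real harmonic $1$-forms, and define
\[
 \nu=\Bigl(\frac K{4\pi}+\frac12\sum_{j=1}^{2\mathsf g}|\alpha_j|^2\Bigr)dx .
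\]
The first term has total mass $1-\mathsf g$.
The second equals $\mathsf g\,\mu_{\rm can}$, where $\mu_{\rm can}$ is the canonical probability measure of Arakelov~\cite{Arakelov}.
Our main result is the following.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $M$ be an orientable surface, and suppose that $(\log n)^{10}\le D=o(\sqrt n)$.
Then $\ip pf\to\int f\,d\nu$ in mean square for every smooth function $f$.
In particular, if $M$ is a sphere with an arbitrary metric, then the resistance curvature converges to $\frac1{4\pi}K\,dx$.
\end{restatable}

Thus the answer to Question~\ref{q:main} is yes on spheres, where the limit is nonnegative exactly when $K\ge0$.
In positive genus there is a nonlocal correction, and it removes the Gauss--Bonnet obstruction to positive curvature.

\begin{restatable}{corollary}{prescribe}\label{cor:prescribe}
On a closed orientable surface, every smooth signed measure of total mass $1$ equals $\nu$ for exactly one metric of area $1$ in each conformal class.
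In particular, there are surfaces of every genus whose limiting resistance curvature is positive everywhere.
\end{restatable}

Our next result shows that the upper bound on $D$ cannot be weakened.
It also shows that the limit $\nu$ is carried entirely by the difference $p-q$, which the degree approximation discards.

\begin{restatable}{theorem}{transition}\label{thm:transition}
Let $M$ be an orientable surface, assume~\eqref{eq:H}, and put $\tau=n\eps^4=D^2/(\pi^2n)$.
Then the following statements hold for every smooth function $f$.
\begin{enumerate}[(i)]
\item $\ip{p-q}f\to\int f\,d\nu$ in mean square.
\item $\bbE\ip pf=\int f\,d\nu-\frac{\tau}{192}\int f\,\Delta K\,dx+o(1+\tau)$.
\item If $\tau$ is bounded away from $0$, then $\tau^{-1/2}(\ip pf-\bbE\ip pf)$ converges in distribution to a centered normal variable of variance $\frac1{256}\int(\Delta f)^2dx$.
\end{enumerate}
\end{restatable}

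Hence, for nonconstant $f$, the variable $\ip pf$ converges in probability to a constant if and only if $D=o(\sqrt n)$.
When $D/\sqrt n\to\infty$, the measure $p/\tau$ converges to $-\frac1{192}\Delta K\,dx$.
Finally, we show that Theorem~\ref{thm:main} has no counterpart in higher dimensions.

\begin{restatable}{theorem}{highdim}\label{thm:high}
Let $k\ge3$ and assume~\eqref{eq:H}.
For every nonconstant smooth function $f$, there is $c>0$ such that $\Var\ip pf\ge c\,\eps^{3-k}$ for all large $n$.
In particular, $\ip pf$ does not converge to a constant in mean square.
\end{restatable}

We have not tried to optimize the power of the logarithm in~\eqref{eq:H}, and we do not treat smaller degrees.

The difficulty in Theorem~\ref{thm:main} is one of precision.
The limit contributes about $1/n$ to each $p_v$, whereas $p_v$ is computed from about $D$ random resistances of order $1/D$.
We find the limit in the term of order $D^{-2}$ in the diagonal of the Green function.
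We do not expand this term.
Instead, we compare its expectation at two points by pulling back the metric under an area-preserving diffeomorphism, which leaves the law of $X$ unchanged.
The comparison needs pointwise gradient bounds for the Green function of the graph.
The Lipschitz estimates of Calder, Garc\'ia Trillos, and Lewicka~\cite{CGL} require much larger degrees, and the regularity theory of Armstrong and Venkatraman~\cite{AV} is set in Euclidean space, so we prove the bounds that we need.

\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and splits the curvature into a degree term and a Green term.
Section~\ref{sec:gradient} contains the gradient estimates.
We analyze the two terms in Sections~\ref{sec:degree} and~\ref{sec:green}.
In Section~\ref{sec:limit}, we identify the limit and complete the proofs.

\section{A Decomposition of the Curvature}\label{sec:prelim}

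Fix a smooth function $f$, and let $n$ be large.
We write $a\lesssim b$ or $a=O(b)$ if $|a|\le Cb$ for a constant $C$ depending only on $M$ and $f$, and $a\asymp b$ if both $a\lesssim b$ and $b\lesssim a$.
The distance on $M$ is $d(x,y)$, closed balls are denoted by $B(x,r)$, and $\Delta=\operatorname{div}\nabla$.
Let $\Gamma$ be the Green function of $M$, so that $-\Delta\Gamma(x,\cdot)$ is the unit mass at $x$ minus $dx$, and $\int\Gamma(x,y)\,dy=0$.
Put
\[
 \kappa=\frac{nD\eps^2}{2(k+2)}\asymp D^2\eps^{2-k},\qquad
 \delta=(\log n)^{-2},\qquad
 \omega(x,y)=\frac{\eps}{\eps+d(x,y)} .
\]
Let $V(x)$ be the volume of $B(x,\eps)$, let $Af(x)$ be the mean of $f$ over this ball, and let $L_\eps f=V(f-Af)$.
By symmetry, $\int L_\eps f=0$.
Taylor expansion in normal coordinates gives
\begin{equation}\label{eq:taylor}
 nV=D\bigl(1+O(\eps^2)\bigr),\qquad
 Af=f+\frac{\eps^2\Delta f}{2(k+2)}+O(\eps^3),\qquad
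 n^2L_\eps f=-\kappa\bigl(\Delta f+O(\eps)\bigr).
\end{equation}

We use two facts about Poisson processes~\cite[Chapters~4 and~18]{LP}.
The \emph{Mecke formula} states that
\[
 \bbE\sum h(y_1,\dots,y_j;X)=n^j\int\bbE\,h(y_1,\dots,y_j;X+y_1+\dots+y_j)\,dy_1\cdots dy_j,
\]
where the sum is over tuples of distinct points of $X$, and $X+y$ means $X\cup\{y\}$.
Next, let $\partial_yF=F(X+y)-F(X)$, and let $\partial^jF=\partial_{y_1}\cdots\partial_{y_j}F$, viewed as a function on $M^j$.
For square-integrable $F$, the \emph{Fock space formula} states that
\begin{equation}\label{eq:fock}
 \Var F=\sum_{j\ge1}W_j(F),\qquad\text{where }W_j(F)=\frac{n^j}{j!}\,\|\bbE\,\partial^jF\|_2^2 .
\end{equation}
Applying it to $\partial^iF$ gives
\begin{equation}\label{eq:poincare}
 \sum_{j\ge i}W_j(F)\le\frac{n^i}{i!}\,\bbE\|\partial^iF\|_2^2 .
\end{equation}

Partition $M$ into \emph{cells} $Q$ of diameter at most $\delta\eps$ and volume $|Q|\gtrsim(\delta\eps)^k$, for instance the Voronoi cells of a net.
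A finite subset of $M$ is \emph{regular} if it has between $(1-\delta)n|Q|$ and $(1+\delta)n|Q|$ points in each cell $Q$.
By~\eqref{eq:H}, we have $\delta^2n|Q|\gtrsim(\log n)^2$.
Hence, by the Chernoff bound, outside an event of probability $O(e^{-c(\log n)^2})$ the set $X$ is regular and stays regular when at most three points are added.
Every random variable below is bounded by a fixed power of $n+|X|$, so this event changes each expectation by less than any power of $1/n$.
We call such errors \emph{negligible} and omit them.

Let $N=|X|$, let $L$ be the Laplacian of the graph, let $L^+$ be its pseudoinverse, and let $\cE(u,w)=\ip u{Lw}$.
If $X$ is regular, then the graph is connected, and counting points cell by cell gives
\begin{equation}\label{eq:regular}
 N=n(1+O(\delta)),\qquad d_v=D(1+O(\delta+\eps^2)),\qquad Lf(v)\lesssim D\eps(\delta+\eps).
\end{equation}
Let $\be_v$ be the indicator vector of $v$.
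Let $\lambda$ be the uniform probability measure on $X$, and let $m_v$ be the uniform probability measure on the neighbors of $v$ (with $m_v=0$ if there are none).
Define
\[
 u_v=L^+m_v,\qquad \eta_v=\ip{m_v}{u_v},\qquad
 F_0=\ip qf,\qquad F_1=\frac12\sum_v\eta_v\,Lf(v).
\]
We call $F_0$ the \emph{degree term} and $F_1$ the \emph{Green term}.
On a connected graph, $Lu_v=m_v-\lambda$ and $\ip\lambda{u_v}=0$.

\begin{lemma}\label{lem:split}
If $X$ is regular, then $F_0=\frac12\sum_v\bigl(f(v)-\ip{m_v}f\bigr)$ and
\[
 \ip{p-q}f=\int f\,dx+F_1+O(\delta+\eps).
\]
\end{lemma}

\begin{proof}
Since $q=\frac12L(1/d)$, we have $F_0=\frac12\sum_vLf(v)/d_v$, which is the first claim.
It shows that $F_0\lesssim N\eps$.
Let $\zeta_v=L^+_{vv}$.
Summing $r_{uv}=\zeta_u+\zeta_v-2L^+_{uv}$ over the neighbors $u$ of $v$ gives the known identity $p=\lambda+\frac12L\zeta$; see~\cite{DL}.
Moreover, $\be_v=m_v+L\be_v/d_v$, so
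\begin{equation}\label{eq:delta}
 L^+\be_v=u_v+\frac{\be_v-\lambda}{d_v}
 \qquad\text{and}\qquad
 \zeta_v=\eta_v+\Bigl(1-\frac2N\Bigr)\frac1{d_v}.
\end{equation}
Therefore $\ip pf=\ip\lambda f+(1-2/N)F_0+F_1$.
Finally, $\ip\lambda f=\int f\,dx+O(\delta)$ by regularity.
\end{proof}

The next identity handles both the addition of a point and a change of metric.

\begin{lemma}\label{lem:perturb}
Consider connected graphs on vertex sets $X\subseteq X'$, and mark the objects of the second graph with a prime.
Fix $v\in X$ and drop it from the notation.
Extend $u$ to $X'$ arbitrarily, and extend $m$ and $\lambda$ by zero.
Then
\[
 \eta'-\eta=\ip{m'-m-\lambda'+\lambda}{u+u'}-(\cE'-\cE)(u,u').
\]
\end{lemma}

\begin{proof}
Expand the inner product, using $\ip{m-\lambda}u=\eta$, $\ip{m'-\lambda'}{u'}=\eta'$, $\ip{m'-\lambda'}u=\cE'(u,u')$, and $\ip{m-\lambda}{u'}=\cE(u,u')$.
\end{proof}

\section{Gradient Estimates for the Green Function}\label{sec:gradient}

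This section is deterministic, and $X$ is an arbitrary regular set.
Later we will replace $g$ by a metric $g'$ with the same volume measure, taken from a $C^\infty$-bounded family of metrics uniformly equivalent to $g$.
The cells then have $g'$-diameter $O(\delta\eps)$, and all the statements and proofs below hold uniformly over such a family.

For $u\colon X\to\bbR$, let $\bar u\colon M\to\bbR$ be equal on each cell $Q$ to the mean of $u$ over $X\cap Q$.
We measure the gradient of $u$ by
\[
 \gamma_u(x)=\eps^{-1}\max\{|u(a)-u(b)|: a,b\in X\cap B(x,4\eps)\}.
\]
For a function $h$ on $M$, let $h^*(x)$ be the supremum of $|h|$ on $B(x,4\eps)$.

\begin{lemma}\label{lem:consistent}
For every $u\colon X\to\bbR$ and every smooth function $\psi$ on $M$,
\[
 \frac{\cE(u,\psi)}\kappa+\int\bar u\,\Delta\psi
 \ \lesssim\ \int\gamma_u\Bigl((\delta+\eps^2)|\nabla\psi|^*+\eps|\nabla^2\psi|^*\Bigr).
\]
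\end{lemma}

\begin{proof}
Call an error \emph{admissible} if it is at most a constant times $\kappa$ times the right-hand side.
Put
\[
 I(h)=\frac{n^2}2\iint_{d(x,y)\le\eps}(h(x)-h(y))(\psi(x)-\psi(y))\,dx\,dy=n^2\int h\,L_\eps\psi .
\]
We first compare $\cE(u,\psi)$ with $I(\bar u)$, one pair of cells $Q,Q'$ at a time.
Each contribution is $O(n^2|Q||Q'|\eps^2\gamma_u|\nabla\psi|^*)$, where the last two factors may be evaluated anywhere in $Q$.
If all distances between $Q$ and $Q'$ are at most $\eps$, then the two contributions differ by $O(\delta)$ times this bound.
Indeed, the numbers of points are correct up to a factor $1+O(\delta)$, and $\psi$ varies by $O(\delta\eps|\nabla\psi|^*)$ on each cell.
For given $Q$, the remaining cells $Q'$ that contribute have total volume $O(\delta\eps^k)$.
Hence $\cE(u,\psi)-I(\bar u)$ is admissible.

A partition of unity at scale $\eps$ gives a smooth function $U$ with $U-\bar u\lesssim\eps\gamma_u$ and $|\nabla U|\lesssim\gamma_u$.
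Both $n^2L_\eps\psi$ and $\kappa\Delta\psi$ are $O(\kappa(|\nabla^2\psi|^*+\eps|\nabla\psi|^*))$.
So replacing $\bar u$ by $U$ in $I(\bar u)$ and in $\kappa\int\bar u\,\Delta\psi$ causes admissible errors.

It remains to compare $I(U)$ with $\kappa\int\nabla U\cdot\nabla\psi$.
As in~\cite{BIK}, we use the geodesic flow.
Write $y=\exp_x\xi$ and $c(t)=\exp_x(t\xi)$, so that $dy=(1+O(\eps^2))\,d\xi$.
Then $U(y)-U(x)=\int_0^1\nabla U\cdot c'(t)\,dt$, and for every $t\in[0,1]$,
\[
 \psi(y)-\psi(x)=\nabla\psi\cdot c'(t)+O\bigl(\eps^2|\nabla^2\psi|^*(c(t))\bigr).
\]
The map $(x,\xi)\mapsto(c(t),c'(t))$ preserves the measure $dx\,d\xi$ on $\{|\xi|\le\eps\}$.
Thus, up to an admissible error,
\[
 I(U)=\frac{n^2}2\iint_{|\xi|\le\eps}(\nabla U\cdot\xi)(\nabla\psi\cdot\xi)\,d\xi\,dx=\kappa\int\nabla U\cdot\nabla\psi .\qedhere
\]
\end{proof}

We next bound $\gamma_u$ by an averaged gradient, using a compactness argument in the spirit of Avellaneda and Lin~\cite{AL}.
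Fix a smooth function $\varphi\ge0$ of integral $1$ supported in the unit ball of $\bbR^k$, and let $\varphi_r=r^{-k}\varphi(\cdot/r)$.
For $x\in M$, $s\ge1$, and a unit vector $e$, define $\chi=\chi_{x,e,s}$ by $\chi(y)\,dy=e\cdot\nabla\varphi_{s\eps}(\xi)\,d\xi$, where $\xi$ denotes normal coordinates at $x$.
Note that $\int\chi=0$.

\begin{lemma}\label{lem:small}
For every $s\ge1$, there is $R\ge s$ such that, for all large $n$, all regular $X$, and all $u$ and $x$,
\[
 \gamma_u(x)\le9\max_e\Bigl|\int\bar u\,\chi_{x,e,s}\Bigr|
 +2^{-k-2}\sup_{B(x,R\eps)}\gamma_u+\frac R{D\eps}\max_{X\cap B(x,R\eps)}|Lu| .
\]
\end{lemma}

\begin{proof}
Otherwise, there is a sequence of counterexamples with $R\to\infty$ and $n\to\infty$.
Normalize so that $\gamma_u(x)=1$ and $u$ vanishes at a vertex nearest to $x$.
Each of the three terms on the right is then less than $1$.
In particular, on $B(x,R\eps)$ we have $\gamma_u\lesssim1$ and
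\[
 u(a)-\ip{m_a}u=Lu(a)/d_a=o(\eps).
\]
If $d(a,b)\le t\eps$ with $t\le1$, then regularity gives $\|m_a-m_b\|_1\lesssim t+\delta$.
Hence $u(a)-u(b)=O(t\eps)+o(\eps)$.

View $u/\eps$ in the coordinates $\xi/\eps$.
By the Arzel\`a--Ascoli argument, a subsequence converges locally uniformly to a Lipschitz function $U$ on $\bbR^k$.
By regularity, the value of $U$ at each point equals its mean over the unit ball about that point.
The increments $U(\cdot+z)-U$ are bounded and have the same mean value property, so they are constant by the Choquet--Deny theorem~\cite{CD}.
Thus $U$ is linear.
Now $\gamma_u(x)\to8|\nabla U|$, so $|\nabla U|=1/8$.
But the first term on the right tends to $9|\nabla U|>1$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:gradient}
Let $\mu\colon X\to\bbR$ be supported in $B(v,2\eps)$ and satisfy $|\mu|\le1/D$, and let $u=L^+\mu$.
Let $j=k$ if $\sum_a\mu(a)=0$, and let $j=k-1$ otherwise.
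Then, for all $x\in M$,
\[
 \eps\gamma_u(x)\lesssim D^{-2}\,\omega(x,v)^j .
\]
\end{proposition}

\begin{proof}
Let $s$ be a large constant, to be chosen below, and let $R$ be given by Lemma~\ref{lem:small}.
In this proof, implied constants do not depend on $s$ or $R$.
Put $w(y)=(R\eps+d(y,v))^{-j}$ and $S=\sup\gamma_u/w<\infty$.

Fix $x$ and $e$, and let $\psi=\int\Gamma(\cdot,y)\chi(y)\,dy$, so that $-\Delta\psi=\chi$.
We claim that
\begin{equation}\label{eq:psi}
 |\nabla^i\psi(y)|\lesssim(s\eps+d(x,y))^{1-k-i}\qquad(i=0,1,2).
\end{equation}
Move the derivative in $\chi$ onto $\Gamma$, and use the standard bounds $|\nabla_y^i\nabla_z\Gamma(y,z)|\lesssim d(y,z)^{1-k-i}$.
This proves~\eqref{eq:psi} for $i=0$, and for all $i$ outside $B(x,2s\eps)$.
Interior Schauder estimates at scale $s\eps$ give the remaining cases.

We have $Lu=\mu-(\sum\mu)\lambda$, where $\|\mu\|_1\lesssim1$.
By~\eqref{eq:psi} and regularity, $\ip\lambda\psi\lesssim1$ and $\ip\mu\psi\lesssim(\eps+d(x,v))^{1-k}$.
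If $\sum\mu=0$, the latter bound improves to $\eps(\eps+d(x,v))^{-k}$.
In both cases,
\[
 \cE(u,\psi)/\kappa=\ip{Lu}\psi/\kappa\lesssim\omega(x,v)^j/(D^2\eps).
\]
Since $1/N\asymp\eps^k/D$, the last term in Lemma~\ref{lem:small} obeys the same bound, with a constant depending on $R$.

By~\eqref{eq:psi}, the error in Lemma~\ref{lem:consistent} is at most a constant times
\[
 S\int w(y)\Bigl(\frac{\delta+\eps^2}{(s\eps+d(x,y))^{k}}+\frac{\eps}{(s\eps+d(x,y))^{k+1}}\Bigr)dy .
\]
Let $\ell=R\eps+d(x,v)$.
On the set where $R\eps+d(y,v)\ge\ell/2$, we have $w(y)\le2^kw(x)$.
This set contributes $O\bigl(Sw(x)((\delta+\eps^2)\log(1/\eps)+1/s)\bigr)$.
On its complement, $d(x,y)\ge\ell/2$, and the integral of $w$ is $O\bigl(\ell^{k-j}(1+\log(\ell/(R\eps)))\bigr)$.
Since $(\eps/\ell)(1+\log(\ell/(R\eps)))\le1/R\le1/s$, the complement contributes at most as much.

Note that $(\delta+\eps^2)\log(1/\eps)\to0$, and that $w\le2^kw(x)$ on $B(x,R\eps)$.
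Lemmas~\ref{lem:consistent} and~\ref{lem:small} therefore give
\[
 \gamma_u(x)\le\Bigl(\frac14+\frac Cs+o(1)\Bigr)Sw(x)+C_R\frac{\omega(x,v)^j}{D^2\eps},
\]
with $C$ independent of $s$.
Choose $s\ge4C$, divide by $w(x)$, take the supremum over $x$, and absorb the first term.
The result follows because $w$ and $\eps^{-j}\omega(\cdot,v)^j$ agree up to factors depending only on $R$.
\end{proof}

Proposition~\ref{prop:gradient} applies to a constant multiple of $m_v$.
Thus
\begin{equation}\label{eq:grad}
 u_v(a)-u_v(b)\lesssim D^{-2}\omega(a,v)^{k-1}\qquad\text{whenever }d(a,b)\lesssim\eps .
\end{equation}

\begin{corollary}\label{cor:green}
Suppose that $X$ and $X+z$ are regular, let $v\in X$, and mark the objects of $X+z$ with a prime.
\begin{enumerate}[(i)]
\item We have $u_v\lesssim D^{-2}\log n$. If $k\ge3$, then $D^2\eta_v$ converges to a constant, uniformly in $X$ and $v$.
\item We have $\eta_v'-\eta_v\lesssim D^{-3}\omega(z,v)^{2k-2}+n^{-1}D^{-2}\log n$.
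\item If $k=2$ and $z\sim v$, then $\eps\gamma_{u'_v-u_v}\lesssim D^{-3}\omega(\cdot,v)^2$, where $u_v'$ is restricted to $X$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Sum~\eqref{eq:grad} along paths, and use that $u_v$ has mean zero.
This gives the first claim.
For $k\ge3$, taking paths that move away from $v$, it gives $u_v(a)\lesssim D^{-2}\omega(a,v)^{k-2}$.
Put $W(a)=D^2\ip{m_a}{u_v}$.
The equation $Lu_v=m_v-\lambda$ reads $D^2u_v(a)=W(a)+\mathbf 1_{a\sim v}+o(1)$.
As in Lemma~\ref{lem:small}, the functions $W$, rescaled about $v$, have locally uniform subsequential limits $W_\infty$ on $\bbR^k$.
Each limit vanishes at infinity, and it equals the average of $W_\infty+\mathbf 1_{B(0,1)}$ over unit balls.
By the maximum principle, only one continuous function has these properties.
Hence $D^2\eta_v=W(v)\to W_\infty(0)$.

(ii) Apply Lemma~\ref{lem:perturb}, giving $u_v$ at $z$ its value at a nearest vertex.
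The $O(D)$ new edges contribute $O(D^{-3}\omega(z,v)^{2k-2})$ by~\eqref{eq:grad}.
The measure $m_v'-m_v$ vanishes unless $z\sim v$.
In that case it has total mass zero and $\ell^1$-norm $O(1/D)$, so it contributes $O(D^{-3})$.
Finally, $\|\lambda'-\lambda\|_1\lesssim1/n$, and (i) applies.

(iii) On $X$, the function $L(u_v'-u_v)$ differs by a constant from
\[
 \mu(a)=m_v'(a)-m_v(a)-\mathbf 1_{a\sim z}\bigl(u_v'(a)-u_v'(z)\bigr).
\]
This function is supported in $B(v,2\eps)$, is $O(D^{-2})$, and has sum $-1/(N+1)$.
Apply Proposition~\ref{prop:gradient} to suitable multiples of $\mu+m_v/(N+1)$, which has sum zero, and of $m_v/(N+1)$.
We obtain the bound $D^{-3}\omega^2+n^{-1}D^{-2}\omega$.
This suffices, since $1/n\lesssim\omega/D$.
\end{proof}

\section{The Degree Term}\label{sec:degree}

The fluctuations of $F_0$ have two sources, of total size
\[
 \sigma^2=n\eps^4+n\eps^2/D^2 .
\]

\begin{proposition}\label{prop:degree}
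The following statements hold.
\begin{enumerate}[(i)]
\item $\Var\bigl(F_0-\frac{\eps^2}{4(k+2)}\sum_{v\in X}\Delta f(v)\bigr)=o(n\eps^4)+O(n\eps^2/D^2)$.
\item If $f$ is not constant, then $\Var F_0\gtrsim\sigma^2$.
\item If $k=2$, then $\bbE F_0=-\frac{n\eps^4}{192}\int K\Delta f+o(1+n\eps^4)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $v\in M$, let $d_v$ be the number of points of $X\setminus\{v\}$ in $B(v,\eps)$, and let $a_v$ be the mean of $f$ over them.
Put $h_v=f(v)-a_v$, so that $2F_0=\sum_{v\in X}h_v$.
For $j\ge1$,
\begin{equation}\label{eq:diffF}
 2\,\partial_{y_1}\cdots\partial_{y_j}F_0=\sum_{v\in X}\partial_{y_1}\cdots\partial_{y_j}h_v+\sum_{i=1}^j\Bigl(\prod_{l\ne i}\partial_{y_l}\Bigr)h_{y_i}.
\end{equation}
Adding a set $Y$ of neighbors of $v$ increases $a_v$ by $\sum_{y\in Y}(f(y)-a_v)/(d_v+|Y|)$.
Hence
\begin{equation}\label{eq:diffh}
 \partial_{y_1}\cdots\partial_{y_j}h_v=\frac{(-1)^j(j-1)!}{(d_v+1)\cdots(d_v+j)}\sum_{i=1}^j\bigl(f(y_i)-a_v\bigr)
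\end{equation}
if all the $y_i$ lie in $B(v,\eps)$, and the left-hand side vanishes otherwise.
Given $d_v\ge1$, the conditional expectation of $a_v$ is $Af(v)$.
So, up to a negligible error, taking the expectation in~\eqref{eq:diffh} replaces $a_v$ by $Af(v)$ and the denominator by $(nV(v))^j$.
We use this with the Mecke formula for $j=1,2,3$.

For $j=1$, by~\eqref{eq:taylor},
\[
 2\,\bbE\,\partial_yF_0=\int_{B(y,\eps)}\frac{Af(v)-f(y)}{V(v)}\,dv+f(y)-Af(y)=\frac{\eps^2\Delta f(y)}{2(k+2)}+O(\eps^3).
\]

For $j=2$, only pairs with $d(y_1,y_2)\le2\eps$ matter.
In the last sum of~\eqref{eq:diffF}, the two terms cancel up to $O(\eps^2/D)$ in expectation.
The first sum has expectation
\[
 \frac n{D^2}\int_{B(y_1,\eps)\cap B(y_2,\eps)}\bigl(f(y_1)+f(y_2)-2f(v)\bigr)dv+O(\eps^2/D).
\]
Take normal coordinates at the midpoint of $y_1$ and $y_2$.
The integrand is linear up to $O(\eps^2)$, and the domain is centrally symmetric up to a set of volume $O(\eps^{k+2})$.
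Thus $\bbE\,\partial^2F_0\lesssim\eps^2/D$, and $W_2(F_0)\lesssim n\eps^4/D$.

For $j=3$, regularity and~\eqref{eq:diffF}--\eqref{eq:diffh} give $\partial^3F_0\lesssim\eps/D^2$, and only triples of diameter at most $2\eps$ matter.
By~\eqref{eq:poincare}, $\sum_{j\ge3}W_j(F_0)\lesssim n\eps^2/D^2$.
Subtracting a multiple of $\sum_v\Delta f(v)$ changes only the term $j=1$ of~\eqref{eq:fock}, so (i) follows.

Suppose that $f$ is not constant.
Then $\Delta f\not\equiv0$, so $W_1(F_0)\gtrsim n\eps^4$.
Now put $y_i=\exp_x(\eps z_i)$ with $z_1=0$, and let $\bar z=(z_1+z_2+z_3)/3$.
For almost all $z_2,z_3$, the quantity $\frac23D^2\eps^{-1}\bbE\,\partial^3F_0$ converges to
\[
 \sum_{i=1}^3\mathbf 1\bigl[\,|z_l-z_i|\le1\text{ for all }l\,\bigr]\,\nabla f(x)\cdot(\bar z-z_i)
 -\frac2{b_k}\int_{\bigcap_iB(z_i,1)}\nabla f(x)\cdot(\bar z-z)\,dz .
\]
The integral is continuous in $z_2$ and $z_3$.
When $|z_2|,|z_3|<1$, the sum jumps by $\pm\frac13\nabla f(x)\cdot(z_2+z_3)$ as $|z_2-z_3|$ crosses $1$.
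So the limit is nonzero on a set of positive measure.
Fatou's lemma gives $W_3(F_0)\gtrsim n\eps^2/D^2$, which proves (ii).

Finally, $\bbE F_0=\frac n2\int L_\eps f/V$ up to a negligible error.
On a surface, $nV=D(1-K\eps^2/12+O(\eps^3))$.
Since $\int L_\eps f=0$, formula~\eqref{eq:taylor} gives $\bbE F_0=-\frac{\kappa\eps^2}{24D}\bigl(\int K\Delta f+O(\eps)\bigr)$.
As $\kappa/D=n\eps^2/8$, this is (iii).
\end{proof}

\section{The Green Term}\label{sec:green}

We first show that $F_1$ is concentrated.

\begin{proposition}\label{prop:var}
If $k=2$, then $\Var F_1\to0$.
If $k\ge3$, then $\Var F_1=o(\sigma^2)$.
\end{proposition}

\begin{proof}
With the notation of Corollary~\ref{cor:green},
\[
 2\,\partial_zF_1=\sum_{v\in X}(\eta_v'-\eta_v)L'f(v)+\sum_{v\sim z}(\eta_v-\eta_z')(f(v)-f(z)).
\]
Regularity gives $\sum_v\omega(z,v)^{2k-2}\lesssim D\log n$, so $\sum_v|\eta_v'-\eta_v|\lesssim D^{-2}\log n$ by Corollary~\ref{cor:green}(ii).
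By~\eqref{eq:regular}, the first sum is $O(\eps(\delta+\eps)D^{-1}\log n)$, which is $o(\eps/D+\eps^2)$.
By Corollary~\ref{cor:green}(i), the second sum is $O(\eps D^{-1}\log n)$, and it is $o(\eps/D)$ if $k\ge3$.
Now apply~\eqref{eq:poincare} with $i=1$.
For $k\ge3$, we obtain $o(\sigma^2)$.
For $k=2$, both sums are $O(\eps D^{-1}\log n)$, and we obtain $O((\log n)^2/D)$.
\end{proof}

For the rest of this section, $k=2$.
Thus $\kappa\asymp D^2$ and $n\asymp D/\eps^2$.
The \emph{Robin function} of $M$ is the smooth function
\[
 \varrho(x)=\lim_{y\to x}\Bigl(\Gamma(x,y)+\frac1{2\pi}\log d(x,y)\Bigr).
\]
Our aim is the following.

\begin{proposition}\label{prop:mean}
If $k=2$, then $\bbE F_1\to-\frac12\int\varrho\,\Delta f$.
\end{proposition}

Define
\[
 H(x)=\bbE\,\eta_x(X+x),\qquad J(x,y)=\bbE\,\eta_x(X+x+y)-H(x).
\]
Corollary~\ref{cor:green}(ii) gives $J\lesssim D^{-3}\log n$.
By the Mecke formula,
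\begin{equation}\label{eq:mecke}
 2\,\bbE F_1=n^2\int H\,L_\eps f+n^2\iint_{d(x,y)\le\eps}(f(x)-f(y))J(x,y)\,dy\,dx .
\end{equation}

We treat both terms by changing the metric.
Around each $x\in M$, there is a chart of a fixed size, with uniform bounds, in which the area measure is Lebesgue measure and $g_{ab}(\xi)$ is the identity matrix up to $O(|\xi|^2)$.
Indeed, start from normal coordinates, in which the area density $\theta$ is $1+O(|\xi|^2)$, and replace $\xi_1$ by $\int_0^{\xi_1}\theta(t,\xi_2)\,dt$.
We will use such charts to construct area-preserving diffeomorphisms $\Phi$ of $M$, uniformly bounded in $C^\infty$, such that $g'=\Phi^*g$ satisfies
\begin{equation}\label{eq:close}
 |g'-g|\lesssim d(x,\cdot)^i
\end{equation}
with $i=1$ or $i=2$.
From now on, a prime refers to the graph on the same points defined by $g'$.
Since $\Phi$ preserves the law of $X$, we have $H'(x)=H(\Phi x)$ and $J'(x,y)=J(\Phi x,\Phi y)$.

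Call a pair $\{a,b\}$ \emph{unstable} if it is an edge for exactly one of $g$ and $g'$.
Then $d(a,b)\lesssim\eps$.
By~\eqref{eq:close}, for given $a$ the point $b$ is confined to a set of area $O(\eps^2(\eps+d(a,x))^i)$.
Hence, for every deterministic function $h\ge0$,
\begin{equation}\label{eq:unstable}
 \bbE\sum_{\substack{a,b\in X\\ \{a,b\}\text{ unstable}}}h(a)\ \lesssim\ \frac{D^2}{\eps^2}\int h(a)(\eps+d(a,x))^i\,da .
\end{equation}
Similarly, a fixed point of $B(x,\eps)$ forms an unstable pair with $O(D\eps^i)$ points of $X$ on average.
In particular,
\begin{equation}\label{eq:mm}
 \bbE\|m_x'-m_x\|_1\lesssim\eps^i .
\end{equation}
Note also that $(\cE'-\cE)(u,w)$ is the sum of $\pm(u(a)-u(b))(w(a)-w(b))$ over the unstable pairs.

\begin{lemma}\label{lem:H}
Uniformly in $x,x'\in M$, we have $\kappa H(x')-\kappa H(x)\to\varrho(x')-\varrho(x)$.
\end{lemma}

\begin{proof}
By chaining a bounded number of steps, we may assume that $x'$ is within a small fixed distance of $x$.
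In the chart at $x$, there is an area-preserving affine map close to the identity that sends $x$ to $x'$ and is an isometry between the tangent planes there.
It is the time-one map of a Hamiltonian flow.
Cutting off the Hamiltonian extends it to an area-preserving diffeomorphism $\Phi$ of $M$, and~\eqref{eq:close} holds with $i=1$.

Work on the vertex set $X+x$, and drop the subscript $x$ from $m$, $u$, and $\eta$.
Fix a small $r>0$ and a smooth probability density $b\lesssim r^{-2}$ supported in $B(x,r)$, with derivatives bounded in terms of $r$.
Let $\beta$ be the probability measure on the vertices with $\ip\beta h=\int\bar h\,b$ for all $h$, and put $t=L^+\beta$.
Then $\ip\beta u=\ip mt$ and $\ip\beta{u'}=\cE(t,u')=\ip{m'}t-(\cE'-\cE)(t,u')$.
Together with Lemma~\ref{lem:perturb}, this gives
\begin{equation}\label{eq:compare}
 \eta'-\eta-\ip\beta{u'-u}=\ip{m'-m}{u+u'-t}-(\cE'-\cE)(u-t,u').
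\end{equation}

We claim that
\begin{equation}\label{eq:ut}
 \gamma_{u-t}\lesssim D^{-2}h_r,\qquad\text{where }
 h_r(a)=\begin{cases}(\eps+d(a,x))^{-1}&\text{if }d(a,x)\le4r,\\ r\,d(a,x)^{-2}&\text{otherwise.}\end{cases}
\end{equation}
By~\eqref{eq:delta}, $t$ differs by a constant from $\sum_v\beta(v)u_v+\beta/d$.
Since $\beta\lesssim1/(nr^2)$, the bound~\eqref{eq:grad} gives $\gamma_t\lesssim1/(rD^2)$, and the first case follows.
In the second case, $\beta$ vanishes near $a$.
For $v$ in the support of $\beta$, the measure $m_x-m_v$ is a sum of $O(r/\eps)$ differences $m_y-m_z$, where $y$ and $z$ are adjacent vertices in $B(x,2r)$.
Applying Proposition~\ref{prop:gradient} with $j=2$ to each difference proves~\eqref{eq:ut}.

By~\eqref{eq:mm}, the first term on the right of~\eqref{eq:compare} has expectation $O(\eps/D^2)$.
In the second term, the unstable pairs containing $x$ contribute $O(\eps/D^3)$.
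By~\eqref{eq:grad}, \eqref{eq:unstable}, and~\eqref{eq:ut}, the other pairs contribute at most a constant times
\[
 \frac{D^2}{\eps^2}\int\frac{\eps h_r(a)}{D^2}\cdot\frac{\omega(a,x)}{D^2}\,(\eps+d(a,x))\,da=\frac1{D^2}\int h_r\lesssim\frac{r\log(1/r)}{D^2}.
\]

It remains to evaluate $\ip\beta u$ and $\ip\beta{u'}$.
Let $\psi=\int\Gamma(\cdot,y)b(y)\,dy$, so that $-\Delta\psi=b-1$ and $\int\psi=0$.
Since $\kappa\int\gamma_u\lesssim1$, Lemma~\ref{lem:consistent} shows that, for fixed $r$,
\[
 \kappa\int\bar u\,(b-1)=\cE(u,\psi)+o(1)=\ip{m-\lambda}\psi+o(1)=\psi(x)+o(1).
\]
Also $\kappa\int\bar u\lesssim\delta\log n=o(1)$, by regularity, Corollary~\ref{cor:green}(i), and $\ip\lambda u=0$.
Hence $\kappa\ip\beta u=\psi(x)+o(1)$.
The same argument applies to $g'$, whose Green function is $\Gamma(\Phi\,\cdot,\Phi\,\cdot)$.
Taking expectations in~\eqref{eq:compare}, we obtain
\[
 \kappa H(x')-\kappa H(x)=\int\bigl(\Gamma(x',\Phi y)-\Gamma(x,y)\bigr)b(y)\,dy+O(r\log(1/r))+o(1).
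\]
As $y\to x$, the ratio $d(x',\Phi y)/d(x,y)$ tends to $1$ uniformly.
So the integral tends uniformly to $\varrho(x')-\varrho(x)$ as $r\to0$.
Let first $n\to\infty$ and then $r\to0$.
\end{proof}

\begin{lemma}\label{lem:J}
Uniformly in $x\in M$, we have $\int_{B(x,\eps)}(f(x)-f(y))J(x,y)\,dy=o(\eps^4/D^2)$.
\end{lemma}

\begin{proof}
In the chart at $x$, let $\Phi$ rotate the circle of radius $t$ through an angle that depends smoothly on $t$, equals $\pi$ for small $t$, and vanishes near the boundary of the chart.
Extended by the identity, $\Phi$ is an area-preserving diffeomorphism of $M$.
Near $x$ it is the map $\xi\mapsto-\xi$, so~\eqref{eq:close} holds with $i=2$.

The set $B=B(x,\eps)\cap\Phi B(x,\eps)$ is invariant under $\Phi$.
The rest of $B(x,\eps)$ has area $O(\eps^4)$, and so contributes $O(\eps^5D^{-3}\log n)$.
Since $J(x,\Phi y)=J'(x,y)$, twice the integral over $B$ equals
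\[
 \int_B(f(x)-f(y))(J-J')(x,y)\,dy+\int_B\bigl(2f(x)-f(y)-f(\Phi y)\bigr)J'(x,y)\,dy .
\]
The second integral is $O(\eps^4D^{-3}\log n)$.
It therefore suffices to prove that $(J'-J)(x,y)=o(\eps/D^2)$ for $y\in B$.

Such a point $y$ is adjacent to $x$ for both metrics.
By Lemma~\ref{lem:perturb}, $J'-J$ is the expected change in
\[
 \ip{m_x'-m_x}{u_x+u_x'}-(\cE'-\cE)(u_x,u_x')
\]
when $y$ is added to $X+x$.
By~\eqref{eq:grad} and~\eqref{eq:mm}, the first term has expectation $O(\eps^2/D^2)$, both with and without $y$.
In the second term, the unstable pairs containing $x$ or $y$ contribute $O(\eps^2/D^3)$.
For an unstable pair $\{a,b\}\subseteq X$, adding $y$ changes the summand by $O(D^{-5}\omega(a,x)^3)$, by~\eqref{eq:grad} and Corollary~\ref{cor:green}(iii).
By~\eqref{eq:unstable}, the expected sum of these changes is at most a constant times
\[
 \frac{D^2}{\eps^2}\int\frac{\omega(a,x)^3}{D^5}(\eps+d(a,x))^2\,da=\frac1{D^3}\int\omega(a,x)\,da\lesssim\frac{\eps}{D^3}.
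\]
All three bounds are $o(\eps/D^2)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mean}]
Since $n^2\asymp D^2/\eps^4$, the last term of~\eqref{eq:mecke} tends to $0$ by Lemma~\ref{lem:J}.
By Lemma~\ref{lem:H}, there are constants $c_n$ such that $\kappa H-c_n\to\varrho$ uniformly.
Using $\int L_\eps f=0$ and~\eqref{eq:taylor}, we conclude that
\[
 n^2\int H\,L_\eps f=\int(\kappa H-c_n)\bigl(-\Delta f+O(\eps)\bigr)\longrightarrow-\int\varrho\,\Delta f .\qedhere
\]
\end{proof}

\section{The Limiting Measure}\label{sec:limit}

The following formula for the Laplacian of the Robin function is known; see Steiner~\cite{Steiner} for the sphere, and compare Okikiolu~\cite{Okikiolu} for positive genus.
We give a short derivation in our normalization.

\begin{lemma}\label{lem:robin}
If $M$ is an orientable surface, then $\bigl(1-\frac12\Delta\varrho\bigr)dx=\nu$.
\end{lemma}

\begin{proof}
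Let $P_t^j(x)$ be the pointwise trace of the heat kernel on $j$-forms.
Let $\phi_i$ be the nonconstant orthonormal eigenfunctions of $-\Delta$, with eigenvalues $\Lambda_i$, and put
\[
 \varrho_t=\int_t^\infty(P_s^0-1)\,ds=\sum_i\frac{e^{-t\Lambda_i}}{\Lambda_i}\phi_i^2 .
\]
The Green function is the time integral of the heat kernel minus $1$.
The short-time expansion of the heat kernel therefore shows that $\varrho_t+\frac1{4\pi}\log t$ converges uniformly, as $t\to0$, to $\varrho$ plus a constant; see~\cite[Section~3]{GR}.
Since $\Delta(\phi_i^2)=2|d\phi_i|^2-2\Lambda_i\phi_i^2$,
\[
 1-\frac12\Delta\varrho_t=P_t^0-\sum_i\frac{e^{-t\Lambda_i}}{\Lambda_i}|d\phi_i|^2 .
\]
By Hodge theory, the forms $d\phi_i/\sqrt{\Lambda_i}$, $*d\phi_i/\sqrt{\Lambda_i}$, and $\alpha_j$ together form an orthonormal eigenbasis of the $1$-forms.
Also $P_t^2=P_t^0$.
Hence
\[
 1-\frac12\Delta\varrho_t=\frac12\bigl(P_t^0-P_t^1+P_t^2\bigr)+\frac12\sum_j|\alpha_j|^2 .
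\]
By the local Gauss--Bonnet theorem of McKean and Singer~\cite{MS}, $P_t^0-P_t^1+P_t^2\to K/(2\pi)$ uniformly.
Let $t\to0$ in the sense of distributions.
\end{proof}

This is the only place where orientability is used.
On a nonorientable surface, Theorems~\ref{thm:main} and~\ref{thm:transition} hold with $\nu$ replaced by $(1-\frac12\Delta\varrho)\,dx$.
We now restate and prove the results of Section~\ref{sec:intro}.

\transition*

\begin{proof}
By Lemma~\ref{lem:split} and Propositions~\ref{prop:var} and~\ref{prop:mean}, $\ip{p-q}f$ converges in mean square to $\int f-\frac12\int\varrho\,\Delta f$.
This equals $\int f\,d\nu$ by Lemma~\ref{lem:robin}, which proves (i).
Part (ii) follows from (i) and Proposition~\ref{prop:degree}(iii).

On a surface, $n\eps^2/D^2=1/(\pi D)\to0$.
So (i) and Proposition~\ref{prop:degree}(i) give
\begin{equation}\label{eq:fluct}
 \Var\Bigl(\ip pf-\frac{\eps^2}{16}\sum_{v\in X}\Delta f(v)\Bigr)=o(1+\tau).
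\end{equation}
The Poisson sum $n^{-1/2}\sum_v\Delta f(v)$ has mean $0$ and variance $\int(\Delta f)^2$, and it is asymptotically normal.
Since $\eps^2\sqrt n=\sqrt\tau$, part (iii) follows.
\end{proof}

\mainthm*

\begin{proof}
The hypothesis implies~\eqref{eq:H} and $\tau\to0$.
By Theorem~\ref{thm:transition}(ii), $\bbE\ip pf\to\int f\,d\nu$, and by~\eqref{eq:fluct}, $\Var\ip pf\to0$.
A sphere has no nonzero harmonic $1$-forms.
\end{proof}

\prescribe*

\begin{proof}
On a surface, the harmonic $1$-forms, their inner product, and the measures $|\alpha_j|^2dx$ are conformally invariant.
Replacing $g$ by $e^{2\phi}g$ replaces $K\,dx$ by $(K-\Delta\phi)\,dx$.
It therefore replaces $\nu$ by $\nu-\frac1{4\pi}\Delta\phi\,dx$.
Every smooth function of integral zero equals $\Delta\phi$ for some $\phi$, which is unique up to a constant.
The constant is fixed by the area.
\end{proof}

\highdim*

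\begin{proof}
By the inequality of arithmetic and geometric means, $\sigma^2\ge2n\eps^3/D=2\eps^{3-k}/b_k$.
In particular, $\sigma$ is bounded away from $0$.
By Lemma~\ref{lem:split} and Proposition~\ref{prop:var}, $\Var(\ip pf-F_0)=o(\sigma^2)$.
By Proposition~\ref{prop:degree}(ii), $\Var F_0\gtrsim\sigma^2$.
Therefore $\Var\ip pf\gtrsim\sigma^2\gtrsim\eps^{3-k}$.
\end{proof}

\end{document}
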